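\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Limits of BSDEs with two irregular reflecting barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all limits of BSDEs with two reflecting barriers when the barriers are merely measurable and vary in an arbitrary way. After the solution with zero data is subtracted, the limits are exactly the solvable equations in which reflection is replaced by a maximal monotone graph integrated against an increasing process, the graph being the sum of a convex and a concave nondecreasing function. In the Markovian case, that is, for parabolic double obstacle problems, every sequence of barriers has a subsequence along which such a limit exists for all integrable data.
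\end{abstract}

\footnotetext{{\em Key words:} reflected BSDE, Dynkin game, parabolic obstacle problem, homogenization, monotone generator.}

\section{Introduction}

Reflected BSDEs go back to \cite{EKPPQ} for one barrier and to \cite{CK} for two barriers. In the second case the solution is the value of a Dynkin game and, for Markovian data, the solution of a parabolic double obstacle problem. The regularity originally required of the barriers has since been removed. Peng and Xu \cite{PX} treated barriers that are only measurable. For such barriers, monotone generators and $\BL^p$ data, $p\ge1$, Klimsiak \cite{Kl} found a necessary and sufficient condition for existence; see \cite{KR} for the application to PDEs with measure data. The equation with a fixed pair of barriers is therefore well understood. Much less is known about what happens when the barriers vary, although homogenization is one of the applications that motivate the theory.

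Let $B$ be a Brownian motion, let $L\le U$ be progressively measurable processes, and let $\Xi=(\xi,F)$ consist of an integrable random variable and an integrable process. The reflected equation asks for a c\`adl\`ag process $Y$, a process $Z$ and a process $R=R^\up-R^\dn$ of finite variation such that
\begin{equation}\label{eq1.1}
\left\{\begin{array}{l}
Y_t=\xi+\int_t^TF_s\,ds+\int_t^TdR_s-\int_t^TZ_s\,dB_s,\quad t\in[0,T],\medskip\\
L\le Y\le U\quad dt\otimes P\mbox{-a.e.},\medskip\\
\int_0^T(Y_{t-}-\hat L_{t-})\,dR^\up_t=\int_0^T(\check U_{t-}-Y_{t-})\,dR^\dn_t=0
\end{array}\right.
\end{equation}
for all adapted c\`adl\`ag $\hat L,\check U$ with $L\le\hat L\le Y\le\check U\le U$ a.e. Given a sequence of barriers $(L^n,U^n)$, write $Y^n(\Xi)$ for the solutions. Do they converge along a subsequence, and which equations can arise in the limit?

For elliptic problems these questions have a long history. Carbone and Colombini \cite{CC} and Cioranescu and Murat \cite{CM} showed that a limit of obstacle problems need not be an obstacle problem, because a ``strange term'' may appear. The general form of the limit was found by De Giorgi, Dal Maso and Longo \cite{DDL,DL} and by Attouch and Picard \cite{AP} for one obstacle, and by Dal Maso \cite{DM} for two. The constraint is replaced by a convex integrand integrated against a measure; see \cite{DD} for monotone operators. For Dirichlet problems in varying domains the set of limits was determined in \cite{DMo}, and \cite{BDM} gives a probabilistic treatment. Stationary random obstacles are studied in \cite{CMe} and periodic parabolic ones in \cite{KL}. To our knowledge there is no general result for time-dependent obstacles or for reflected BSDEs, and the set of limits of problems with two obstacles has not been determined. The closest results on BSDEs are the representation theorems of Peng \cite{Pe} and of Bao and Tang \cite{BT}. They assume Lipschitz domination or a given continuous barrier, which excludes the limits found below.

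In the present paper we answer both questions. The limit equations have the form
\begin{equation}\label{eq1.2}
Y_t=\xi+\int_t^TF_s\,ds-\int_t^Tk_s\,dA_s-\int_t^TZ_s\,dB_s,\qquad k_s\in\beta(s,Y_s).
\end{equation}
Here $A$ is an increasing process and $\beta(s,\cdot)$ is a random maximal monotone graph, neither of which depends on $\Xi$. The graph is not arbitrary. In the interior of its domain it is \emph{the sum of a convex nondecreasing and a concave nondecreasing function}; we call such graphs split. At a jump of $A$ it is Lipschitz with constant at most $1/\Delta A$. Our main results are the following.
\begin{enumerate}
\item[(a)] If the barriers and the data are functions of a diffusion with a positive continuous transition density, then every sequence of barriers has a subsequence along which $Y^n(\Xi)-Y^n(0)$ converges in $L^1(dt\otimes P)$, for every $\Xi$, to the solution of an equation (\ref{eq1.2}) (Theorem \ref{th.comp}). No assumption is uniform in $n$.
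\item[(b)] The limits are exactly the solvable equations (\ref{eq1.2}) (Theorem \ref{th.main}). This holds for general barriers. It also holds within the Markovian class if the diffusion satisfies Gaussian bounds.
\item[(c)] Under a uniform Mokobodzki condition the same $A$ and $\beta$ describe the limit for generators $f(t,x,y,z)$ that are monotone in $y$ and Lipschitz in $z$ (Theorem \ref{th.gen}).
\end{enumerate}
In the Markovian case $A$ is an additive functional, and (\ref{eq1.2}) is the probabilistic form of the inclusion $\partial_tu+\mathcal{L}u+F\in\beta(t,x,u)\,\mu$, where $\mu$ is a measure on space-time. The operator $\mathcal L$ need not be symmetric, and in (a) and (c) it may be degenerate.

Result (b) says which monotone generators can be produced by barriers. For instance, the generators $-y^3$ and $1-e^y$ are limits of pure reflection, while $-\arctan y$ is not (Corollary \ref{cor.aut}). It can also be read as a converse of the penalization theorem of \cite{Kl,PX}. On a compact interval inside its domain a split graph has the form
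\[
\beta(y)=\mbox{const}+\int(y-b)^+\,n_1(db)-\int(a-y)^+\,n_2(da)
\]
with positive measures $n_1,n_2$. Thus every limit is a mixture of penalty terms, of the kind that describes Dynkin games with Poisson stopping opportunities \cite{LS}.

There is no minimum principle here, so $\Gamma$-convergence is not available. We follow the reactions of the two barriers separately. Each of them satisfies a convexity inequality (Proposition \ref{prop.key}), which is suggested by Bismut's description \cite{Bi} of the value of a Dynkin game as the difference of a least pair of supermartingales. We write this inequality as a submartingale property, so that it survives passage to the limit. In the limit it becomes a pointwise relation between countably many solutions and their drifts, from which $\beta$ is obtained by interpolation.

Section \ref{sec2} contains notation and some tools. In Section \ref{sec3} we prove the inequalities for (\ref{eq1.1}), and in Section \ref{sec4} we study (\ref{eq1.2}). Section \ref{sec5} is devoted to representation and compactness of limits, Section \ref{sec6} to the converse, and Section \ref{sec7} to nonlinear generators.

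\section{Preliminary results}\label{sec2}

Let $\{\FF_t\}_{t\le T}$ be the augmented filtration of a $d$-dimensional Brownian motion $B$. In this filtration martingales are continuous, adapted c\`adl\`ag processes are predictable, and $\FF_{t-}=\FF_t$. We write $\int_s^t=\int_{(s,t]}$ and $k\cdot V=\int_0^\cdot k\,dV$. The space $\BL^1$ consists of the progressively measurable processes with $\|Y\|=E\int_0^T|Y_t|\,dt<\infty$.

By $\VV$ we denote the set of adapted c\`adl\`ag processes $V$ with $V_0=0$ whose variation $|V|_T$ is integrable. The positive and negative variations of $V$ are $V^\up$ and $V^\dn$, and its potential is the c\`adl\`ag process
\[
\Pi(V)_t=E(V_T-V_t|\FF_t).
\]
The set $\HH$ consists of the processes $Y_t=E(\xi|\FF_t)+\Pi(V)_t$ with $\xi\in L^1(\FF_T)$ and $V\in\VV$. Equivalently, $Y$ is of class (D) and $Y_t=\xi+\int_t^TdV_s-\int_t^TZ_s\,dB_s$. The process $V$ is determined by $Y$ and is called its drift. Note that $\Delta Y=-\Delta V$.

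A \emph{datum} is a pair $\Xi=(\xi,F)\in L^1(\FF_T)\times\BL^1$. The space of data is separable. For a bounded datum we put $c(\Xi)=\|\xi\|_\infty+T\|F\|_\infty$.

\begin{lm}\label{lm.tan}
Let $D\in\HH$ have drift $V$, let $\Gamma$ be a predictable set, and put $H=\one_{\{D_->0\}}+\one_{\{D_-=0\}\cap\Gamma}$. Then $D^++H\cdot V$ is a submartingale.
\end{lm}
\begin{proof}
By the Meyer--Tanaka formula \cite[Section IV.7]{Pr}, applied to $D$ and $-D$, the processes
\[
I=D^+-D_0^+-\one_{\{D_->0\}}\cdot D,\qquad I'=D^+-D_0^+-\one_{\{D_-\ge0\}}\cdot D
\]
are increasing. Hence $D^+-D_0^+-H\cdot D=\one_{\Gamma^c}\cdot I+\one_\Gamma\cdot I'$ is increasing, and $D^++H\cdot V$ is a local submartingale of class (D).
\end{proof}

\begin{lm}\label{lm.con}
Let $Y,Y'\in\HH$ have terminal values $\xi,\xi'$ and drifts $\int_0^\cdot F\,ds-S$, $\int_0^\cdot F'\,ds-S'$. Put $D=Y-Y'$. Suppose that $d(S-S')$ is nonnegative on $\{D_->0\}$ and nonpositive on $\{D_-<0\}$. Then
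\begin{equation}\label{eq2.1}
D^++\int_0^\cdot(F-F')^+\,ds\quad\mbox{is a submartingale},
\end{equation}
and
\begin{equation}\label{eq2.2}
|D_t|+\Pi(|S-S'|)_t\le E\Big(|\xi-\xi'|+\int_t^T|F-F'|\,ds\,\Big|\FF_t\Big),\quad t\in[0,T].
\end{equation}
\end{lm}
\begin{proof}
Take for $\Gamma$ a predictable positive set in the Hahn decomposition of $d(S-S')\otimes P$. Then $H\cdot(S-S')=(S-S')^\up$. By Lemma \ref{lm.tan},
$D^++\int_0^\cdot(F-F')^+ds-(S-S')^\up$ is a submartingale. This gives (\ref{eq2.1}). Adding the same statement with $Y$ and $Y'$ interchanged gives (\ref{eq2.2}).
\end{proof}

Let $X$ be the $\BR^m$-valued solution of an It\^o equation driven by $B$, with $X_0=x_0$ and with deterministic coefficients that are Lipschitz and of linear growth in $x$, uniformly in $t$. We shall use the following hypotheses.
\begin{enumerate}
\item[(H1)] $X$ has a transition density $p(s,x;t,y)$ which is continuous and strictly positive for $s<t$ and satisfies the Chapman--Kolmogorov equation.
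\item[(H2)] There is $c\ge1$ such that for $0\le s<t\le T$ and all $x,y$,
\[
c^{-1}(t-s)^{-m/2}e^{-c|x-y|^2/(t-s)}\le p(s,x;t,y)\le c(t-s)^{-m/2}e^{-|x-y|^2/(c(t-s))}.
\]
\end{enumerate}
Both hold for $X=B$ and, more generally, for uniformly elliptic diffusions with bounded coefficients \cite{Ar}. Hypothesis (H1) also holds for the degenerate diffusion $(B,\int_0^\cdot B_s\,ds)$.

All $\sigma$-fields are completed, and $\GG_s=\sigma(X_r,\,s\le r\le T)$. A c\`adl\`ag process $Y$ is called \emph{Markovian} if $Y_t$ is $\sigma(X_t)$-measurable for every $t$. Data and barriers are called Markovian if they are Borel functions of $X_T$ or of $(t,X_t)$. A process $V\in\VV$ is \emph{additive} if $V_T-V_s$ is $\GG_s$-measurable for every $s$. If $V$ is additive, then so are $V^\up$ and $V^\dn$, and $\Pi(V)$ is Markovian.

We treat two cases in parallel. In the \emph{general case} data and barriers are arbitrary, and we put $X=B$. In the \emph{Markovian case} we assume (H1), and all data and barriers are Markovian.

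\begin{lm}\label{lm.weak}
Let $S^n$ be uniformly bounded c\`adl\`ag submartingales such that $S^n\to S$ weakly in $L^2(dt\otimes P)$ and $S^n_T\to\zeta$ in $L^1$. Then $S$ has a unique c\`adl\`ag version with $S_T=\zeta$, and this version is a submartingale. It is Markovian if all $S^n$ are.
\end{lm}
\begin{proof}
By Mazur's lemma, suitable convex combinations of the $S^n$ converge in $L^2(P)$ at every $t$ in a set $I\subset[0,T)$ of full measure. So $(S_t)_{t\in I\cup\{T\}}$ is a bounded submartingale. Its right-continuous regularization agrees with it at every $t\in I$ where $ES_t$ is continuous, hence for a.e. $t$. If the $S^n$ are Markovian, the regularization at time $t$ is both $\GG_t$- and $\FF_t$-measurable. By the Markov property it is $\sigma(X_t)$-measurable.
\end{proof}

Part (ii) of the next lemma is a form of the classical theorems of Motoo and Revuz on additive functionals (see \cite{Re}). We include a proof because our functionals may jump.

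\begin{lm}\label{lm.mar}
Assume {\rm(H1)}.
\begin{enumerate}
\item[\rm(i)] The drift of a Markovian $Y\in\HH$ is additive.
\item[\rm(ii)] If $A,V$ are additive, $A$ is increasing and $dV\ll dA$, then $V=h(\cdot,X)\cdot A$ for some Borel function $h$.
\item[\rm(iii)] Let $Y^n\in\HH$ be Markovian with drifts $V^n$. If $|Y^n|\le c$ and $E|V^n|_T\le c$, then $\{Y^n\}$ is relatively compact in $\BL^1$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) Let $V$ be the drift and let $\{t_i\}$ be a partition of $[s,T]$. The sum $\Sigma=\sum_iE(Y_{t_i}-Y_{t_{i+1}}|\FF_{t_i})$ is $\GG_s$-measurable. For a bounded martingale $\zeta$,
\[
E\zeta_T\Sigma=E\sum_i\zeta_{t_i}(V_{t_{i+1}}-V_{t_i})\to E\zeta_T(V_T-V_s)
\]
as the mesh tends to zero. So $V_T-V_s$ is a weak limit in $L^1$ of $\GG_s$-measurable variables.

(ii) For additive $V$ define a finite signed measure on $(0,T]\times\BR^m$ by $\nu_V(C)=E\int_0^T\one_C(t,X_t)\,dV_t$. For a bounded $\FF_s$-measurable $\zeta$ and $t>s$ put
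\[
\hat\zeta(t,y)=E[\zeta\,p(s,X_s;t,y)]/p(0,x_0;t,y).
\]
This function is bounded, and it is continuous by (H1) and Scheff\'e's lemma. By the Markov property, $E(\zeta|\GG_t)=\hat\zeta(t,X_t)$. Hence for $s<t_0<\dots<t_N=T$,
\[
E\zeta(V_T-V_{t_0})=E\sum_i\hat\zeta(t_i,X_{t_i})(V_{t_{i+1}}-V_{t_i}).
\]
Refining the partition and letting $t_0\dn s$, we get $E\zeta(V_T-V_s)=\int_{\{t>s\}}\hat\zeta\,d\nu_V$. Thus $\nu_V=0$ implies that $V$ is a martingale, and so $V=0$. If $dV\ll dA$, put $h=d\nu_V/d\nu_A$ and apply this to $V-h(\cdot,X)\cdot A$.

(iii) Fix a partition with mesh $h$ and put $\tilde Y^n_t=E(Y^n_{t_{i+1}}|\FF_t)$ for $t\in[t_i,t_{i+1})$. Then $\|Y^n-\tilde Y^n\|\le hc$. Write $Y^n_{t_{i+1}}=u_{n,i}(X_{t_{i+1}})$ with $|u_{n,i}|\le c$. If the $u_{n,i}$ converge weakly$^*$ in $L^\infty(\BR^m)$ along a subsequence, then $\tilde Y^n_t=\int p(t,X_t;t_{i+1},y)u_{n,i}(y)\,dy$ converges pointwise and boundedly. So $\{\tilde Y^n\}$ is relatively compact for each $h$, and $\{Y^n\}$ is totally bounded.
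\end{proof}

\section{BSDEs with two reflecting barriers}\label{sec3}

In this section we establish the inequalities for (\ref{eq1.1}) that will later be passed to the limit.

\begin{df}
A \emph{pair of barriers} is a pair $(L,U)$ of real progressively measurable processes satisfying the Mokobodzki condition: $L\le W\le U$ a.e. for some $W\in\HH$. A \emph{solution} for the datum $\Xi$ is a process $Y\in\HH$ with $Y_T=\xi$ and drift $\int_0^\cdot F\,ds+R$ such that the last two lines of (\ref{eq1.1}) hold.
\end{df}

We use the following result \cite[Theorem 6.6]{Kl}; for square-integrable data see also \cite{PX}. \emph{For every pair of barriers and every datum there is a solution. It is the pointwise limit of the solutions of the BSDEs with terminal value $\xi$ and generators $F_t+n(y-L_t)^--n(y-U_t)^+$.} In the Markovian case Picard iteration shows that the penalized solutions are Markovian. Hence $Y$ is Markovian, and $R$ is additive by Lemma \ref{lm.mar}.

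Let $W$ be any adapted c\`adl\`ag process with $L\le W\le U$ a.e. Taking $\hat L=Y\wedge W$ and $\check U=Y\vee W$ in (\ref{eq1.1}) shows that
\begin{equation}\label{eq3.1}
dR^\up\mbox{ is carried by }\{Y_-\le W_-\},\qquad dR^\dn\mbox{ is carried by }\{Y_-\ge W_-\}.
\end{equation}

\begin{stw}\label{prop.ref}
Two solutions with the same barriers satisfy {\rm(\ref{eq2.1})} and {\rm(\ref{eq2.2})} with $S=-R$, $S'=-R'$. In particular, the solution $Y^{L,U}(\Xi)$ is unique, and $\Xi\mapsto Y^{L,U}(\Xi)\in\BL^1$ is Lipschitz with a constant that does not depend on the barriers.
\end{stw}
\begin{proof}
By (\ref{eq3.1}), neither $dR^\up$ nor $dR'^\dn$ charges $\{Y_->Y'_-\}$. So $d(S-S')\ge0$ on this set. By symmetry the hypothesis of Lemma \ref{lm.con} holds.
\end{proof}

\begin{stw}\label{prop.key}
Let $Y=Y^{L,U}(\Xi)$. Let $W\in\HH$ satisfy $L\le W\le U$ a.e. and have drift $\int_0^\cdot G\,ds+C^1-C^2$, where $G\in\BL^1$ and $C^1,C^2\in\VV$ are increasing. Put $D=Y-W$. Then the processes
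\[
D^++\int_0^\cdot\one_{\{D\ge0\}}(F-G)^+ds+C^2-R^\dn,\qquad
D^-+\int_0^\cdot\one_{\{D\le0\}}(F-G)^-ds+C^1-R^\up
\]
are submartingales.
\end{stw}
\begin{proof}
Let $\Gamma$ be a predictable set that carries $dR^\dn$ and is not charged by $dR^\up$. Define $H$ as in Lemma \ref{lm.tan}. By (\ref{eq3.1}), $H\cdot R^\up=0$ and $H\cdot R^\dn=R^\dn$. Therefore
\[
D^++\int_0^\cdot H(F-G)\,ds-R^\dn-H\cdot C^1+H\cdot C^2
\]
is a submartingale. Since $0\le H\le\one_{\{D_-\ge0\}}$, the first process of the statement is obtained from this one by adding an increasing process. The second assertion follows by changing all signs.
\end{proof}

\section{Relaxed equations}\label{sec4}

In this section we define equations (\ref{eq1.2}) and prove their basic properties.

\begin{df}
A maximal monotone graph $\beta\subset\BR^2$ with $0\in\beta(0)$ is \emph{split} if, on the interior of its domain, it is the sum of a convex nondecreasing function $\beta_1$ and a concave nondecreasing function $\beta_2$. By $\KK$ we denote the set of split graphs that are $1$-Lipschitz functions on $\BR$.
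\end{df}

A split graph may contain vertical half-lines at the ends of its domain; these act as barriers. The graph $\{0\}\times\BR$ is split. We write $\pi_I$ for the projection of $\BR$ onto a compact interval $I$, possibly a point. We write $\beta_\lambda$ for the Yosida approximation of $\beta$, the function determined by $\beta_\lambda(y+\lambda k)=k$ for $k\in\beta(y)$.

\begin{lm}\label{lm.split}
\begin{enumerate}
\item[\rm(i)] $\KK$ is convex and compact for locally uniform convergence.
\item[\rm(ii)] If $\beta$ is split, then so is $\beta_\lambda$. Its Lipschitz constant is at most $1/\lambda$, and at most that of $\beta$.
\item[\rm(iii)] For $\gamma\in\KK$ and $c>0$, the function $y-\gamma(y)$ is a uniform limit on $[-c,c]$ of finite convex combinations of projections $\pi_I$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) If $\gamma=\gamma_1+\gamma_2\in\KK$, both summands are $1$-Lipschitz, and we may assume that they vanish at $0$. Apply the Arzel\`a--Ascoli theorem to each.

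(ii) The Lipschitz bounds are standard. If the domain is $\{0\}$, then $\beta_\lambda(y)=y/\lambda$. Otherwise let $(a,b)$ be the interior of the domain and let $J=(\mathrm{id}+\lambda\beta)^{-1}$. On $J^{-1}((a,b))$ we have $\beta_\lambda'=g_1+g_2$ a.e., where
\[
g_i=\frac{\beta_i'}{1+\lambda(\beta_1'+\beta_2')}\circ J\in[0,1/\lambda].
\]
Since $\beta_1'\ge0$ is nondecreasing and $\beta_2'\ge0$ is nonincreasing, $g_1$ is nondecreasing and $g_2$ is nonincreasing. Outside this interval $\beta_\lambda'=1/\lambda$. Put $(g_1,g_2)=(0,1/\lambda)$ to the left of it and $(g_1,g_2)=(1/\lambda,0)$ to the right. Both functions remain monotone.

(iii) For $\theta\in(0,1)$ the set $\{y\in(-c,c):\gamma_2'(y)<\theta<1-\gamma_1'(y)\}$, defined with right derivatives, is an interval. Let $I_\theta$ be its closure, or $\{0\}$ if it is empty. Since $\gamma_1'+\gamma_2'\le1$, the derivative of $\int_0^1\pi_{I_\theta}\,d\theta$ is $1-\gamma'$ a.e. on $(-c,c)$. So $y-\gamma(y)=\int_0^1\pi_{I_\theta}(y)\,d\theta-c_0$ on $[-c,c]$ for a constant $c_0$. With $z=-(1-\varepsilon)c_0/\varepsilon$,
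\[
(1-\varepsilon)(y-\gamma(y))=(1-\varepsilon)\int_0^1\pi_{I_\theta}(y)\,d\theta+\varepsilon\pi_{\{z\}}(y).
\]
The right-hand side lies in the closed convex hull of the projections. Let $\varepsilon\to0$.
\end{proof}

Let $\Theta$ be the countable set of finitely supported probability vectors $\theta=(\theta_j)_{j\ge0}$ with rational entries. For any sequence $(y^j)$ we put $y^\theta=\sum_j\theta_jy^j$.

\begin{lm}\label{lm.int}
Let $(y^j,\kappa^j,\eta^j)\in\BR^3$, $j\ge0$, with $y^0=\kappa^0=\eta^0=0$. Suppose that for all $j$ and $\theta\in\Theta$,
\begin{equation}\label{eq4.1}
y^j<y^\theta\ \Rightarrow\ \kappa^j\le\kappa^\theta,\qquad y^j>y^\theta\ \Rightarrow\ \eta^j\ge\eta^\theta.
\end{equation}
\begin{enumerate}
\item[\rm(i)] There is a split graph $\beta$ with $\kappa^j+\eta^j\in\beta(y^j)$ for all $j$.
\item[\rm(ii)] Suppose also that both conclusions in {\rm(\ref{eq4.1})} hold when $y^j=y^\theta$, and that for some $\alpha>0$,
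\begin{equation}\label{eq4.2}
y^i\le y^j\ \Rightarrow\ y^i-\alpha(\kappa^i+\eta^i)\le y^j-\alpha(\kappa^j+\eta^j).
\end{equation}
Then $\beta$ can be chosen so that $\alpha\beta\in\KK$.
\end{enumerate}
In both cases the resolvent of $\beta$ is a Borel function of the sequence and of $\alpha$.
\end{lm}
\begin{proof}
Let $a=\inf_jy^j$ and $b=\sup_jy^j$.

(i) If $a=b$, take $\beta=\{0\}\times\BR$. Otherwise, for $y\in(a,b)$ put
\[
\beta_1(y)=\inf\{\kappa^\theta:y^\theta>y\},\qquad\beta_2(y)=\sup\{\eta^\theta:y^\theta<y\}.
\]
By (\ref{eq4.1}) and the definitions,
\[
\beta_1(y)\le\kappa^j,\ \ \beta_2(y)\le\eta^j\ \mbox{ if }y<y^j,\qquad
\beta_1(y)\ge\kappa^j,\ \ \beta_2(y)\ge\eta^j\ \mbox{ if }y>y^j.
\]
In particular both functions are finite. They are nondecreasing, $\beta_1$ is midpoint convex and $\beta_2$ is midpoint concave. So they are convex and concave, respectively. Let $\beta$ be the unique maximal monotone extension of $\beta_1+\beta_2$ with domain contained in $[a,b]$. The displayed inequalities show that $(y^j,\kappa^j+\eta^j)\in\beta$.

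(ii) Now $\kappa^j$ and $\eta^j$ are nondecreasing functions of $y^j$. By (\ref{eq4.2}) their sum, and hence each of them, is $1/\alpha$-Lipschitz. By (\ref{eq4.1}) and approximation of real weights by rational ones, the first is convex and the second is concave on the set $\{y^j\}$. Extend them by continuity to the closure of this set, and affinely on its gaps. To the right of $b$ give them the slopes $1/\alpha$ and $0$, and to the left of $a$ the slopes $0$ and $1/\alpha$. Their sum is the required $\beta$. The two extensions equal
\[
\inf_\theta\{\kappa^\theta+(y-y^\theta)^+/\alpha\},\qquad\sup_\theta\{\eta^\theta-(y^\theta-y)^+/\alpha\}.
\]
So in both cases only countably many operations are used, which gives measurability.
\end{proof}

\begin{df}
A \emph{structure} is a pair $(A,\beta)$ such that
\begin{enumerate}
\item[(a)] $A\in\VV$ is increasing and $\Pi(A)$ is bounded;
\item[(b)] $\beta(t,\omega,\cdot)$ is a split graph whose resolvent depends predictably on $(t,\omega)$;
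\item[(c)] $\Delta A_t\,\beta(t,\cdot)\in\KK$ for $dA\otimes P$-a.e. $(t,\omega)$ with $\Delta A_t>0$.
\end{enumerate}
In the Markovian case we also require that $A$ be additive and that $\beta$ be a Borel function of $(t,X_t)$. A \emph{solution} of (\ref{eq1.2}) is a process $Y\in\HH$ with $Y_T=\xi$ and drift $\int_0^\cdot F\,ds-k\cdot A$, where $k\in L^1(dA\otimes P)$ is predictable and $k_t\in\beta(t,Y_t)$, $dA\otimes P$-a.e. The structure is \emph{solvable} if there is a solution for every datum (a Markovian solution in the Markovian case).
\end{df}

\begin{stw}\label{prop.rel}
Two solutions of {\rm(\ref{eq1.2})} with the same structure satisfy {\rm(\ref{eq2.1})} and {\rm(\ref{eq2.2})} with $S=k\cdot A$, $S'=k'\cdot A$. In particular, the solution $Y^{A,\beta}(\Xi)$ is unique and depends continuously on $\Xi$. If solutions exist for a dense set of data, then the structure is solvable.
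\end{stw}
\begin{proof}
If $\Delta A_t=0$, then $Y_{t-}=Y_t$. If $\Delta A_t>0$, then $Y_{t-}=Y_t-\Delta A_t\,\beta(t,Y_t)$, which by (c) is a nondecreasing function of $Y_t$. In both cases $Y_{t-}>Y'_{t-}$ implies $Y_t>Y'_t$, and hence $k_t\ge k'_t$. So Lemma \ref{lm.con} applies.

Let $\Xi^j\to\Xi$, and let $Y^j$ be solutions for $\Xi^j$. By (\ref{eq2.2}), $k^j$ converges in $L^1(dA\otimes P)$ to some $k$. Define $Y\in\HH$ by its terminal value $\xi$ and drift $\int_0^\cdot F\,ds-k\cdot A$. By Doob's inequality, along a subsequence $Y^j\to Y$ uniformly a.s. and $k^j\to k$ a.e. Since maximal monotone graphs are closed, $k\in\beta(Y)$. If the $Y^j$ are Markovian, so is $Y$.
\end{proof}

The next result gives a large explicit class of solvable structures.

\begin{stw}\label{prop.ex}
Suppose that $\beta(t,\cdot)$ is a function on $\BR$ and that $E\int_0^T|\beta(t,y)|\,dA_t<\infty$ for every $y$. Then $(A,\beta)$ is solvable.
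\end{stw}
\begin{proof}
It suffices to consider a bounded datum. Put $c_t=\|\xi\|_\infty+(T-t)\|F\|_\infty$, and let $\ell_t$ be the Lipschitz constant of $\beta(t,\cdot)$ on $[-c_0,c_0]$. Since $\beta$ is split, $\ell\le\beta(c_0+1)-\beta(-c_0-1)$, so $\ell\cdot A\in\VV$. By (c), $\ell\Delta A\le1$. Hence the solution of $\Gamma_{t,s}=1-\int_t^s\Gamma_{t,r-}\ell_r\,dA_r$ takes values in $[0,1]$. For predictable $h$ with $|h_t|\le\ell_tc_t$, the process
\[
(\mathcal Th)_t=E\Big(\Gamma_{t,T}\xi+\int_t^T\Gamma_{t,s}F_s\,ds+\int_t^T\Gamma_{t,s-}h_s\,dA_s\Big|\FF_t\Big)
\]
satisfies $|(\mathcal Th)_t|\le c_t$ and has drift $\int_0^\cdot F\,ds+(h-\ell\,\mathcal Th)\cdot A$. It is nondecreasing in $h$. The function $\ell_ty-\beta(t,y)$ is nondecreasing on $[-c_t,c_t]$ and bounded there by $\ell_tc_t$. So the sequence $Y^0_t=-c_t$, $Y^{j+1}=\mathcal T(\ell Y^j-\beta(Y^j))$ is increasing and bounded. By dominated convergence its limit is a solution. In the Markovian case every $Y^j$ is Markovian.
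\end{proof}

\section{Limits of reflected BSDEs}\label{sec5}

In this section $(L^n,U^n)$ is an arbitrary sequence of pairs of barriers. We write
\[
Y^n(\Xi)=Y^{L^n,U^n}(\Xi),\qquad\hat Y^n(\Xi)=Y^n(\Xi)-Y^n(0).
\]

\begin{tw}\label{th.rep}
Consider either the general or the Markovian case. Suppose that $\hat Y^n(\Xi)$ converges in $\BL^1$ for every datum $\Xi$. Then there is a solvable structure $(A,\beta)$ such that the limit is $Y^{A,\beta}(\Xi)$ for every $\Xi$.
\end{tw}
\begin{proof}
Step 1. (Limits of the two reactions) Choose a dense sequence of bounded data $\Xi^j=(\xi^j,F^j)$, $j\ge0$, with $\Xi^0=0$, and put $c_j=c(\Xi^j)$. Let $R^{n,j}$ be the reflection term of $Y^n(\Xi^j)$. Set
\[
K^{n,j}=(R^{n,j})^\dn-(R^{n,0})^\dn,\qquad N^{n,j}=(R^{n,0})^\up-(R^{n,j})^\up.
\]
Then $\hat Y^{n,j}=\hat Y^n(\Xi^j)$ has terminal value $\xi^j$ and drift $\int_0^\cdot F^jds-K^{n,j}-N^{n,j}$. Both $|dK^{n,j}|$ and $|dN^{n,j}|$ are dominated by $|d(R^{n,j}-R^{n,0})|$. So by Proposition \ref{prop.ref}, the process $\hat Y^{n,j}$ and the potentials of the positive and negative variations of $K^{n,j}$ and $N^{n,j}$ are bounded by $c_j$.

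Pass to a subsequence along which all these potentials converge weakly in $L^2(dt\otimes P)$. By Lemma \ref{lm.weak} and the Doob--Meyer theorem, the limits are potentials of increasing processes. Taking differences, we obtain $K^j,N^j\in\VV$ with $K^0=N^0=0$ such that
\[
\Pi(K^{n,j})\to\Pi(K^j),\quad\Pi(N^{n,j})\to\Pi(N^j)\ \mbox{ weakly},\qquad\Pi(|K^j|),\,\Pi(|N^j|)\le2c_j.
\]
Let $Y^j\in\HH$ have terminal value $\xi^j$ and drift $\int_0^\cdot F^jds-K^j-N^j$. It is the weak limit of $\hat Y^{n,j}$, and therefore also its limit in $\BL^1$. In the Markovian case $Y^j$ is Markovian and $K^j,N^j$ are additive, by Lemmas \ref{lm.weak} and \ref{lm.mar}(i).

Step 2. (Inequalities in the limit) Fix $j$ and $\theta\in\Theta$. The process $W=\sum_i\theta_iY^n(\Xi^i)$ lies between $L^n$ and $U^n$. Apply Proposition \ref{prop.key} to $Y^n(\Xi^j)$ and $W$, with $C^1=\sum_i\theta_i(R^{n,i})^\up$ and $C^2=\sum_i\theta_i(R^{n,i})^\dn$. Put $D^n=\hat Y^{n,j}-\hat Y^{n,\theta}$, and let $\chi\ge\one_{[0,\infty)}$ be bounded and continuous. Since $V+\Pi(V)$ is a martingale for every $V\in\VV$,
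\[
(D^n)^++\int_0^\cdot\chi(D^n)(F^j-F^\theta)^+ds+\Pi(K^{n,j})-\Pi(K^{n,\theta})
\]
is a submartingale. It is bounded uniformly in $n$, and $D^n\to D=Y^j-Y^\theta$ in $\BL^1$. We apply Lemma \ref{lm.weak} and then let $\chi$ decrease to $\one_{[0,\infty)}$. The same argument applies to the second process of Proposition \ref{prop.key} and to (\ref{eq2.1}). We conclude that the following processes are submartingales:
\begin{gather}
D^++\int_0^\cdot\one_{\{D\ge0\}}(F^j-F^\theta)^+ds+K^\theta-K^j,\label{eq5.1}\\
D^-+\int_0^\cdot\one_{\{D\le0\}}(F^j-F^\theta)^-ds+N^j-N^\theta,\label{eq5.2}\\
(Y^i-Y^j)^++\int_0^\cdot(F^i-F^j)^+ds.\label{eq5.3}
\end{gather}

Step 3. (Pointwise relations) Put
\[
A=\sum_j2^{-j}(1+c_j)^{-1}(|K^j|+|N^j|).
\]
Then $\Pi(A)$ is bounded, and $K^j=\kappa^j\cdot A$, $N^j=\eta^j\cdot A$ with predictable $\kappa^j,\eta^j$. We take $\kappa^0=\eta^0=0$. The assertions below hold $dA\otimes P$-a.e.

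The finite variation part of (\ref{eq5.1}) is increasing. By the Meyer--Tanaka formula, the continuous finite variation part of $D^+$ does not charge $\{D<0\}$. Nor does the integral in (\ref{eq5.1}). Hence $\kappa^j\le\kappa^\theta$ on $\{\Delta A=0,\ Y^j<Y^\theta\}$. Since martingales are continuous, the jumps of (\ref{eq5.1}) are nonnegative, which means that
\[
(\kappa^j-\kappa^\theta)\Delta A\le D^+-(D_-)^+\le D^+.
\]
Hence $\kappa^j\le\kappa^\theta$ on $\{\Delta A>0,\ Y^j\le Y^\theta\}$. In the same way (\ref{eq5.2}) gives $\eta^j\ge\eta^\theta$ on $\{\Delta A=0,\ Y^j>Y^\theta\}$ and on $\{\Delta A>0,\ Y^j\ge Y^\theta\}$.

The jumps of (\ref{eq5.3}) are nonnegative too. So $Y^i\le Y^j$ implies $Y^i_-\le Y^j_-$. Since $Y^j_-=Y^j-(\kappa^j+\eta^j)\Delta A$, this is (\ref{eq4.2}) with $\alpha=\Delta A$.

Step 4. (The structure) Only countably many relations are involved in Step 3. So for $dA\otimes P$-a.e. $(t,\omega)$ the sequence $(Y^j_t,\kappa^j_t,\eta^j_t)$ satisfies the assumptions of Lemma \ref{lm.int}(i) if $\Delta A_t=0$, and those of Lemma \ref{lm.int}(ii) with $\alpha=\Delta A_t$ otherwise. Let $\beta(t,\cdot)$ be the graph given by the lemma, and put $\beta\equiv0$ where its assumptions fail. Then $(A,\beta)$ satisfies (a)--(c), and $Y^j$ solves (\ref{eq1.2}) for $\Xi^j$ with $k^j=\kappa^j+\eta^j$.

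In the Markovian case the processes $A$, $K^j$, $N^j$, $Y^j\cdot A$ and $(\Delta A)\cdot A$ are additive. (The last one belongs to $\VV$ because $\Delta A=-\Delta\Pi(A)$ is bounded.) By Lemma \ref{lm.mar}(ii), $\kappa^j,\eta^j,Y^j$ and $\Delta A$ coincide $dA\otimes P$-a.e. with Borel functions of $(t,X_t)$. Constructing $\beta$ from these functions makes it a function of $(t,X_t)$.

By Proposition \ref{prop.rel} the structure is solvable. The maps $\hat Y^n$ are uniformly Lipschitz and converge to the continuous map $Y^{A,\beta}$ at every $\Xi^j$. Hence they converge to it everywhere.
\end{proof}

\begin{tw}\label{th.comp}
In the Markovian case, for every sequence of pairs of barriers there are a subsequence and a solvable structure $(A,\beta)$ such that along this subsequence
\[
Y^n(\Xi)-Y^n(0)\to Y^{A,\beta}(\Xi)\quad\mbox{in }\BL^1\quad\mbox{for every datum }\Xi.
\]
\end{tw}
\begin{proof}
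Let $\Xi$ be bounded. By Proposition \ref{prop.ref}, $|\hat Y^n(\Xi)|\le c(\Xi)$, and the drift of $\hat Y^n(\Xi)$ has expected variation at most $2c(\Xi)$. By Lemma \ref{lm.mar}(iii) and a diagonal argument, a subsequence converges for a countable dense set of bounded data. By the uniform Lipschitz bound it converges for all data. Apply Theorem \ref{th.rep}.
\end{proof}

\begin{uw}
Both the centring and the Markov property are needed in Theorem \ref{th.comp}. If $L^n_t=U^n_t=\sin nt$, then $Y^n(0)$ has no convergent subsequence. Next let $C_n=\{\sin(nB^1_{T/2})>0\}$. Put $L^n=U^n=0$ on $[T/2,T]\times C_n$, and $L^n=-2$, $U^n=2$ elsewhere. For $\Xi=(1,0)$ we get $\hat Y^n(\Xi)=1-\one_{C_n}$ on $[T/2,T)$, and again no subsequence converges in $\BL^1$.
\end{uw}

\section{Approximation of relaxed equations by reflected BSDEs}\label{sec6}

In this section we prove the converse of Theorem \ref{th.rep}. In the Markovian case we must replace jumps of $A$, which may occur at random times, by jumps at deterministic times. The following lemma shows that such a jump can be foreseen from the left end of a short interval containing it. Its proof uses the mollification argument of \cite{BBM}.

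\begin{lm}\label{lm.loc}
Assume {\rm(H1)} and {\rm(H2)}. Given finitely many bounded Markovian processes in $\HH$, there is a sequence of partitions $0=t_0<\dots<t_N=T$ with mesh tending to zero along which each of these processes $Y$ satisfies
\[
\max_i|Y_{t_{i+1}}-E(Y_{t_{i+1}}|\FF_{t_i})|\to0\quad\mbox{in probability}.
\]
\end{lm}
\begin{proof}
For $\vartheta\in(0,h)$ consider the partition formed by $0$, $T$ and the points of $\vartheta+h\mathbb Z$ in $(0,T)$. It suffices to show, for one process $Y$, that the maximum tends to zero as $h\to0$ in probability with respect to $h^{-1}d\vartheta\otimes P$. Write $Y_r=u(r,X_r)$ for a.e. $r$, with $u$ Borel and $|u|\le c$. Put $e_h(r)=Y_r-E(Y_r|\FF_{r-h})$.

Step 1. Let $V$ be the drift of $Y$. For any partition,
\[
\sum_iE\,\mathrm{Var}(Y_{t_{i+1}}|\FF_{t_i})
=EY_T^2-Y_0^2+\sum_iE\big[Y_{t_i}^2-E(Y_{t_{i+1}}|\FF_{t_i})^2\big]\le c^2+2cE|V|_T.
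\]
Averaging over $\vartheta$ shows that $h^{-1}\int_h^TEe_h(r)^2\,dr$ is bounded in $h$. Fix $\tau>0$ and a ball $O\subset\BR^m$, and let $h<\tau/2$, $r\ge\tau$. The lower bound in (H2) gives
\[
Ee_h(r)^2\ge c_{\tau,O}\,h^{-m/2}\int_O\int_{|y'-y|<\sqrt h}|u(r,y)-u(r,y')|^2\,dy'\,dy.
\]
If $u_h(r,\cdot)$ is the mollification of $u(r,\cdot)$ at scale $\sqrt h$, it follows that $\int_O|\nabla u_h(r,y)|^2dy\le Ch^{-1}Ee_h(r)^2$. Letting $h\to0$ we obtain $\nabla u\in L^2((\tau,T)\times O)$.

Step 2. Fix $\varepsilon,\tau,M>0$. Let $v=\chi u$, where $\chi(y)\in[0,1]$ is smooth, has compact support and equals $1$ for $|y|\le M+1$. Define $e^v_h$ as $e_h$, with $v$ in place of $u$. Let $\psi(x)=((|x|-\varepsilon)^+)^2$. By Jensen's inequality and the upper bound in (H2), there is a centred Gaussian density $g$ such that for $r\ge\tau$ and $h<\tau/2$,
\begin{align*}
E\psi(e^v_h(r))&\le C\iint\psi\big(v(r,y+\sqrt hz)-v(r,y)\big)g(z)\,dy\,dz\\
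&\le Ch\iint|z|^2|\nabla v(r,y)|^2\one_{\{\sqrt h|z||\nabla v(r,y)|>\varepsilon\}}g(z)\,dy\,dz.
\end{align*}
By Step 1 and dominated convergence, $h^{-1}\int_\tau^TP(|e^v_h(r)|>2\varepsilon)\,dr\to0$. The left-hand side is the $\vartheta$-average of the sum of these probabilities over the grid points in $[\tau,T)$. On $\{\sup_t|X_t|\le M\}$ we have $|e_h-e^v_h|\to0$ uniformly, by (H2). Since $\varepsilon$ and $M$ are arbitrary, the maximum over $t_{i+1}\in[\tau,T)$ tends to zero in probability.

Step 3. Put $o_\tau=\sup_{s\le\tau}|Y_s-Y_0|$. The maximum over $t_{i+1}<\tau$ is at most $o_\tau+\sup_tE(o_\tau|\FF_t)$, which tends to zero in probability as $\tau\to0$. The term with $t_{i+1}=T$ tends to zero because the martingale $E(Y_T|\FF_t)$ is continuous.
\end{proof}

\begin{tw}\label{th.main}
Consider the general case, or the Markovian case under {\rm(H2)}. Let $\mathcal Y$ be a map from the space of data to $\BL^1$. There exist pairs of barriers $(L^n,U^n)$ such that
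\[
Y^n(\Xi)-Y^n(0)\to\mathcal Y(\Xi)\quad\mbox{in }\BL^1\quad\mbox{for every datum }\Xi
\]
if and only if $\mathcal Y=Y^{A,\beta}$ for some solvable structure $(A,\beta)$. In that case the barriers can be chosen so that each of them is bounded and $Y^n(0)\to0$.
\end{tw}
\begin{proof}
Necessity. This is Theorem \ref{th.rep}.

Sufficiency. Note that $Y^{A,\beta}(0)=0$. By the uniform Lipschitz bounds and a diagonal argument, it is enough to do the following. Given finitely many bounded data, find bounded barriers for which $\|Y^{L,U}(\Xi)-Y^{A,\beta}(\Xi)\|$ is arbitrarily small for each of them. Let $c$ be the largest of the numbers $c(\Xi)$. Below, $\Xi$ is any one of these data, and $Y=Y^{A,\beta}(\Xi)$ with multiplier $k$.

Suppose that $s_i$ are finitely many times in $(0,T]$ and that $\Phi_i$ are $\FF_{s_i}$-measurable nondecreasing $1$-Lipschitz maps of $\BR$ with $\Phi_i(0)$ bounded. We denote by $Y^\Phi$ the element of $\HH$ with terminal value $\xi$ whose drift consists of $\int_0^\cdot F\,ds$ and of jumps at the times $s_i$, determined by
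\[
Y^\Phi_{s_i-}=\Phi_i(Y^\Phi_{s_i}).
\]
It is constructed by backward induction.

Step 1. (Discretization of time) Fix $\delta\in(0,1)$ and $\lambda>0$. Let $\ell_t$ be the Lipschitz constant of $\beta_\lambda(t,\cdot)$, and put $\tilde A=\ell\cdot A$. By Lemma \ref{lm.split}(ii), $\ell\le1/\lambda$ and $\Delta\tilde A\le1$. Take a partition with mesh $h$ and cells $J_i=(t_i,t_{i+1}]$. In the general case put $s_i=t_{i+1}$, $0\le i<N$. In the Markovian case put $s_i=t_i$, $1\le i<N$, and use the partitions given by Lemma \ref{lm.loc} for $\Pi(\tilde A)$ and the solutions $Y$. Write $E_i=E(\cdot|\FF_{s_i})$ and set
\[
\alpha_i=E_i\int_{J_i}d\tilde A,\qquad
\gamma_i(y)=\frac1{1\vee\alpha_i}\,E_i\int_{J_i}\beta_\lambda(s,y)\,dA_s,\qquad\Phi_i(y)=y-\gamma_i(y).
\]
Since $\beta_\lambda/\ell\in\KK$ where $\ell>0$, the function $\gamma_i$ is the barycentre of a subprobability measure on $\KK$. As $0\in\KK$, Lemma \ref{lm.split}(i) gives $\gamma_i\in\KK$. In the Markovian case $\gamma_i$ is $\sigma(X_{s_i})$-measurable.

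We claim that, as $h\to0$,
\begin{equation}\label{eq6.1}
\max_i|Y_{t_{i+1}}-E_iY_{t_{i+1}}|\to0,\qquad\max_i(\alpha_i-1)^+\to0\quad\mbox{in probability}.
\end{equation}
In the general case the first quantity is zero and $\alpha_i=\int_{J_i}d\tilde A$, so it suffices to use $\Delta\tilde A\le1$. In the Markovian case the first convergence is Lemma \ref{lm.loc}. For the second, note that $\int_{J_i}d\tilde A-\alpha_i$ is the increment over $J_i$ of the continuous martingale $\tilde A+\Pi(\tilde A)$, minus $\Pi(\tilde A)_{t_{i+1}}-E_i\Pi(\tilde A)_{t_{i+1}}$. So Lemma \ref{lm.loc} applies again.

Put $\bar k_i=E_i\int_{J_i}k\,dA$. Let $\bar Y\in\HH$ have terminal value $\xi$ and drift $\int_0^\cdot F\,ds-\sum_i\bar k_i\one_{[s_i,T]}$. Then
\[
\|\bar Y-Y\|\le hE\int_0^T|k|\,dA,\qquad
\bar Y_{s_i}=E_i\Big(Y_{t_{i+1}}+\int_{s_i}^{t_{i+1}}F\,ds\Big)\in[-c,c].
\]
The process $D=Y^\Phi-\bar Y$ is a martingale between the times $s_i$, and $D_T=0$. Since $\Phi_i$ is nondecreasing and $1$-Lipschitz,
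\begin{equation}\label{eq6.2}
(D_{s_i-}-\delta)^+\le(D_{s_i}-\delta)^++\big(\bar k_i-\gamma_i(\bar Y_{s_i}+\delta)\big)^+.
\end{equation}
If $\lambda k\le\delta$, then $\beta_\lambda(Y+\delta)\ge\beta_\lambda(Y+\lambda k)=k$. If $\lambda k>\delta$, then $Y\ge0$, and so $\beta_\lambda(Y+\delta)\ge0$. Thus $k-\beta_\lambda(Y+\delta)\le|k|\one_{\{\lambda|k|>\delta\}}$. Hence the last term in (\ref{eq6.2}) is at most
\[
r_i=E_i\int_{J_i}\big(|k_s|\one_{\{\lambda|k_s|>\delta\}}+\lambda^{-1}|Y_s-\bar Y_{s_i}|\big)\,dA_s+(c+1)(\alpha_i-1)^+.
\]
The same estimate holds for $-D$. Summing over $i$ gives $\sup_tE|D_t|\le\delta+2\sum_iEr_i$.

By (\ref{eq6.1}), the right continuity of $Y$ and dominated convergence, $E\sum_i\int_{J_i}|Y_s-\bar Y_{s_i}|\,dA_s\to0$ as $h\to0$. The variables $\varepsilon_i=1\wedge(\alpha_i-1)^+$ are $\FF_{s_i}$-measurable, so
\[
E\sum_i(\alpha_i-1)^+\le E\sum_i\varepsilon_i\alpha_i\le E\big(\tilde A_T\max_i\varepsilon_i\big)\to0.
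\]
Choosing first $\delta$, then $\lambda$ and then $h$, we make $\|Y^\Phi-Y\|$ as small as we wish. From now on the partition is fixed.

Step 2. (Mixtures of projections) Fix $\varepsilon>0$. By Lemma \ref{lm.split}(i) and (iii), there is a finite list of finite convex combinations of projections such that every $y-\gamma(y)$, $\gamma\in\KK$, is within $\varepsilon$ of one of them on $[-c,c]$. Let $\Psi_i$ be the first element of the list within $\varepsilon$ of $\Phi_i$. Since $|Y^\Phi|\le c$, backward induction gives $|Y^\Psi-Y^\Phi|\le N\varepsilon$.

Step 3. (Single projections) For each element $\sum_lw_l\pi_{I_l}$ of the list divide $[0,1)$ into intervals $Q_l$ of lengths $w_l$. Define the random interval $I^n_i$ to be $I_l$ when $\Psi_i$ is this element and the fractional part $\{nX^1_{s_i}\}$ lies in $Q_l$. If $t<s$, $\zeta\in L^1(\FF_s)$ and $Q\subset[0,1)$ is an interval, then
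\begin{equation}\label{eq6.3}
E\big(\zeta\one_Q(\{nX^1_s\})|\FF_t\big)\to|Q|\,E(\zeta|\FF_t)\quad\mbox{in }L^1.
\end{equation}
Indeed, we may approximate $\zeta$ by $E(\zeta|\FF_{s'})$ with $t<s'<s$. Then (\ref{eq6.3}) follows from the Riemann--Lebesgue lemma, since $X_s$ has a density given $\FF_{s'}$.

Let $Y^{(n)}$ be the process defined by the maps $\pi_{I^n_i}$. These processes are uniformly bounded. If $Y^{(n)}_{s_i}\to Y^\Psi_{s_i}$ in $L^1$, then by (\ref{eq6.3}),
\[
E\big(\pi_{I^n_i}(Y^{(n)}_{s_i})|\FF_t\big)\to E\big(\Psi_i(Y^\Psi_{s_i})|\FF_t\big)\quad\mbox{in }L^1,\quad t<s_i.
\]
By backward induction, $Y^{(n)}\to Y^\Psi$ in $\BL^1$. Fix a large $n$ and write $I^n_i=[a_i,b_i]$. In the Markovian case $a_i$ and $b_i$ are functions of $X_{s_i}$.

Step 4. (Barriers) Let $\rho>0$ be smaller than the length of every cell. For $t\in[s_i-\rho,s_i)$ put
\[
L_t=E(a_i|\FF_t),\qquad U_t=E(b_i|\FF_t).
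\]
Outside these intervals put $L=-\Lambda$ and $U=\Lambda$, where the constant $\Lambda$ exceeds $c+\max_i\||a_i|+|b_i|\|_\infty$. The process equal to $L$ on the intervals and to $0$ elsewhere belongs to $\HH$. So $(L,U)$ is a pair of barriers, and it is Markovian in the Markovian case.

Let $F'$ be $F$ set equal to zero on the intervals. Let $Y'$ be defined as $Y^{(n)}$, with $F'$ in place of $F$. On $[s_i-\rho,s_i)$ we have $Y'_t=E(\pi_{[a_i,b_i]}(Y'_{s_i})|\FF_t)\in[L_t,U_t]$, and elsewhere $|Y'|\le\Lambda$. The reflection term of $Y'$ consists of the jumps $\pi_{[a_i,b_i]}(Y'_{s_i})-Y'_{s_i}$. If such a jump is positive, then $Y'_{s_i-}=a_i=L_{s_i-}$, and therefore $\hat L_{s_i-}=Y'_{s_i-}$ for every admissible $\hat L$. Negative jumps are treated in the same way. Hence $Y'=Y^{L,U}(\xi,F')$. Both $Y^{L,U}(\Xi)$ and $Y^{(n)}$ differ from $Y'$ by at most $N\rho\|F\|_\infty$. Taking $\rho$ small completes the proof.
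\end{proof}

\begin{wn}\label{cor.aut}
Let $g:\BR\to\BR$ be continuous and nonincreasing with $g(0)=0$. For bounded $\Xi$ let $Y^g(\Xi)$ be the bounded solution of
\[
Y_t=\xi+\int_t^T(F_s+g(Y_s))\,ds-\int_t^TZ_s\,dB_s.
\]
In either case of Theorem \ref{th.main}, there exist barriers such that $Y^n(\Xi)\to Y^g(\Xi)$ in $\BL^1$ for all bounded data if and only if $g$ is the sum of a convex nonincreasing and a concave nonincreasing function.
\end{wn}
\begin{proof}
If $g$ has this form, then $A_t=t$, $\beta=-g$ is a solvable structure by Proposition \ref{prop.ex}, and Theorem \ref{th.main} applies.

Conversely, suppose that such barriers exist and $g\not\equiv0$. Then $\hat Y^n$ converges on bounded data, hence on all data. By Theorem \ref{th.rep}, $Y^g=Y^{A,\beta}$ on bounded data for some structure. For rational $y$, the datum $(y,-g(y))$ has the constant solution $y$. So $k^y\,dA=-g(y)\,dt$ for some $k^y\in\beta(y)$. Taking one $y$ with $g(y)\ne0$ shows that $dt=w\,dA$ for some $w\ge0$. Then $-wg(y)\in\beta(y)$ for all rational $y$, $dA\otimes P$-a.e. At any such point with $w>0$ the split graph $\beta$ equals $-wg$.
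\end{proof}

The condition says that $-g'$ is the sum of a nonnegative nondecreasing and a nonnegative nonincreasing function. It holds for $g(y)=-|y|^{q-1}y$ exactly when $q\ge1$. It fails for every nonzero bounded $g$.

\section{Equations with monotone generator}\label{sec7}

In this section we consider the Markovian case and let the generator depend on $(y,z)$. We need two more hypotheses.
\begin{enumerate}
\item[(H3)] There is a constant $C$ such that for every $n$ we have $L^n\le W^n\le U^n$ a.e., where $W^n$ is the difference of two c\`adl\`ag supermartingales with values in $[0,C]$.
\item[(H4)] $f(t,x,y,z)$ is Borel and continuous in $y$. The function $f(t,x,y,0)$ is bounded for $y$ in bounded sets, and for some $c_f\ge0$,
\begin{gather*}
(y-y')(f(t,x,y,z)-f(t,x,y',z))\le c_f|y-y'|^2,\\
|f(t,x,y,z)-f(t,x,y,z')|\le c_f|z-z'|.
\end{gather*}
\end{enumerate}
Let $\varphi$ be bounded and Borel. By \cite[Theorem 6.5]{Kl} with $p=2$, equation (\ref{eq1.1}) with barriers $L^n,U^n$, terminal value $\varphi(X_T)$ and $F_s=f(s,X_s,Y_s,Z_s)$ has a unique square-integrable solution $(Y^n,Z^n,R^n)$. By the same theorem, $(Y^n,Z^n)$ is the limit in measure of the solutions of the penalized equations. These are ordinary BSDEs with Markovian coefficients, whose solutions are functions of $(t,X_t)$ (cf. \cite[Theorem 4.1]{EPQ}). Hence so are $Y^n$ and $Z^n$.

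\begin{tw}\label{th.gen}
Assume {\rm(H1)} and {\rm(H3)}. There exist a subsequence, a solvable structure $(A,\beta)$, and a bounded Markovian $Y^\circ\in\HH$ with drift $V$, which have the following property. For every bounded Borel $\varphi$ and every $f$ satisfying {\rm(H4)}, the pair $(Y^n,Z^n)$ converges along the subsequence in $L^q(dt\otimes P)$, $q<2$. The limit is the unique pair $(Y,Z)$, with $Y$ bounded and $Z\in L^2(dt\otimes P)$, such that
\begin{equation}\label{eq7.1}
Y_t=\varphi(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\,ds+\int_t^TdV_s-\int_t^Tk_s\,dA_s-\int_t^TZ_s\,dB_s
\end{equation}
for some $k\in L^1(dA\otimes P)$ with $k_s\in\beta(s,Y_s-Y^\circ_s)$, $dA\otimes P$-a.e.
\end{tw}
\begin{proof}
Step 1. (Choice of the subsequence) Proposition \ref{prop.key} with $W=W^n$ and $G=0$ shows that the reflection term of $Y^n(\Xi)$ satisfies
\begin{equation}\label{eq7.2}
\Pi(|R|)_t\le3C+E\Big(|\xi|+\int_t^T|F|\,ds\Big|\FF_t\Big).
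\end{equation}
So $Y^n(0)$ is the difference of two Markovian potentials bounded by $3C$. By Lemmas \ref{lm.weak} and \ref{lm.mar}(iii), a subsequence converges in $\BL^1$ to a bounded Markovian $Y^\circ\in\HH$ with $Y^\circ_T=0$. We refine this subsequence by Theorem \ref{th.comp}.

Step 2. (Estimates) Let $\bar y$ solve $\bar y'=-c_f\bar y-\sup|f(\cdot,\cdot,0,0)|$ with $\bar y_T=C+\|\varphi\|_\infty$. By (\ref{eq3.1}), $d(R^n)^\up$ does not charge $\{Y^n_->C\}$. It\^o's formula for $((Y^n-\bar y)^+)^2$ and Gronwall's lemma then give $Y^n\le\bar y$. Similarly $Y^n\ge-\bar y$. So $F^n=f(\cdot,X,Y^n,Z^n)$ satisfies $|F^n|\le c+c_f|Z^n|$, where $c$ denotes constants independent of $n$. By It\^o's formula for $(Y^n)^2$ and (\ref{eq7.2}),
\[
E\int_0^T|Z^n|^2ds\le c+cE\Big(\int_0^T|F^n|\,ds+|R^n|_T\Big)\le c+cE\int_0^T|Z^n|\,ds.
\]
Hence $Z^n$ and $F^n$ are bounded in $L^2(dt\otimes P)$, and $E|R^n|_T\le c$.

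Step 3. (Convergence) By Lemma \ref{lm.mar}(iii), every subsequence has a further one along which $Y^n$ converges in $\BL^1$ to some $Y$. For $Z^n$ we use the truncation argument of \cite{BM}. Let $D\in\HH$ be bounded, with $D_T=0$, drift $V'$ and martingale integrand $Z'$. It\^o's formula for $(\delta^2+D^2)^{1/2}$ gives
\begin{equation}\label{eq7.3}
E\int_0^T\one_{\{|D|\le\delta\}}|Z'|^2\,ds\le6\delta E|V'|_T.
\end{equation}
Taking $D=Y^n-Y^{n'}$ shows that $Z^n$ is a Cauchy sequence in measure. So $Z^n\to Z$ in $L^q$, $q<2$, for some $Z\in L^2$. It follows that $F^n\to F=f(\cdot,X,Y,Z)$ in $\BL^1$, and $\Xi=(\varphi(X_T),F)$ is a Markovian datum. Since $Y^n=Y^n(\varphi(X_T),F^n)$, Proposition \ref{prop.ref} and Step 1 give $Y=Y^\circ+Y^{A,\beta}(\Xi)$. Taking $D=Y^n-Y$ in (\ref{eq7.3}) shows that $Z$ is the martingale integrand of $Y$. This proves (\ref{eq7.1}).

Step 4. (Uniqueness) Let $(Y,Z)$ and $(Y',Z')$ solve (\ref{eq7.1}). As in the proof of Proposition \ref{prop.rel}, $(Y_--Y'_-)(k-k')\ge0$, $dA\otimes P$-a.e. It\^o's formula and (H4) give
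\[
E|Y_t-Y'_t|^2\le(2c_f+c_f^2)\,E\int_t^T|Y_s-Y'_s|^2\,ds.
\]
So $Y=Y'$, and then $Z=Z'$. Consequently the whole subsequence chosen in Step 1 converges.
\end{proof}

\end{document}
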